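# Systems of hydrodynamic type solvable in closed form: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, locally near generic points, the strictly hyperbolic systems $u_t=A(u)u_x$ that are Darboux integrable. The number of components and the orders of the integrals are arbitrary, and Riemann invariants are not assumed. These systems are exactly those whose general solution can be written in closed form, or obtained by solving ODEs. All of them are diagonalizable, and their characteristic speeds are ratios of multi-Wronskians of $n$ curves. Their local $C^\infty$ closure is exactly Tsarev's class of semi-Hamiltonian systems.

## 1. Introduction and results

Consider a system of hydrodynamic type
$$u_t=A(u)u_x,\qquad u\in U\subset\mathbb R^n,\quad n\ge2. \tag{1}$$
We assume that $A$ is smooth and *strictly hyperbolic*: it has distinct real eigenvalues $\lambda^i$. Let $e_i$ be eigenvectors and $\omega^i$ the dual 1-forms. There is no summation convention, and $\partial_i=\partial/\partial u^i$.

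The system is *diagonalizable* if $\omega^i\wedge d\omega^i=0$ for all $i$. In suitable local coordinates, the Riemann invariants, it then reads $u^i_t=\lambda^iu^i_x$. It is *semi-Hamiltonian* if in addition
$$\partial_ka_{ij}=\partial_ja_{ik}\quad(i,j,k\text{ distinct}),\qquad a_{ij}=\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}.$$

### 1.1. Three notions of explicit solvability

Let $J^r$ be the jet space with coordinates $x,t,u,u_1,\dots,u_r$, where $u_k=\partial_x^ku$. Let $D_x,D_t$ be the total derivatives along (1), and put $X_i=D_t-\lambda^iD_x$. An *$i$-integral* is a function $I$ on an open subset of some $J^r$ with $X_iI=0$.

**(DI)** The system is *Darboux integrable* if, for each $i$, it has two $i$-integrals with independent differentials on an open set of jets projecting onto $U$.

**(CF)** The system is *solvable in closed form* if its general solution is
$$u=\mathcal U(x,t,s,j^mf),\qquad G_1(x,t,s,j^mf)=\dots=G_n(x,t,s,j^mf)=0 .$$
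Here $f_1(s_1),\dots,f_n(s_n)$ are arbitrary functions of one variable, and $j^mf$ lists their derivatives of order $\le m$. The equations $G=0$ determine $s(x,t)$ by the implicit function theorem.

**(ODE)** The system is *solvable by ODEs* if its general solution is $u=u(y)$, where $y$ is a finite list of variables containing $x,t$, and
$$y_x=P(y,f_1(s_1),\dots,f_n(s_n)),\qquad y_t=Q(y,f_1(s_1),\dots,f_n(s_n)),\qquad s_i=s_i(y).$$
These equations must be compatible for arbitrary functions $f_i$.

"Arbitrary" means subject only to open conditions. "General" means that $u$ takes all values in $U$ and that, for every $r$, the map from the parameters $(y,f_i^{(k)}(s_i))$ to the $r$-jet of the solution is a submersion on a dense open set. Property (CF) is a special case of (ODE): take for $y$ coordinates on $\{G=0\}$, and take the $f_i^{(m+1)}$ as the arbitrary functions.

A property holds *generically* if it holds in a neighbourhood of each point of a dense open subset of $U$. In proofs, "shrinking" means passing to a nonempty open subset. A *box* is a product of intervals.

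### 1.2. Previously known results

For $n=2$, the hodograph transformation reduces the problem to linear equations with a finite Laplace sequence, which Darboux described [D1]. For any $n$, Ferapontov [F] described the linearly degenerate semi-Hamiltonian systems by Stäckel determinants. Kaptsov and Zabluda [KZ] applied Darboux's method to gas dynamics using integrals of low order. Vassiliou [V] constructed semi-Hamiltonian systems from Darboux integrable structures. Liu and Mañas [LM] constructed multi-Wronskian solutions of the equations of conjugate nets.

The most general results are due to Agafonov [A]. For *diagonal* systems he proved that (DI) implies the semi-Hamiltonian property. He proved that it is equivalent to Darboux integrability of the linear system for commuting flows, and to the termination of Laplace sequences. For first-order integrals he showed, by Riquier's theory, that the class depends on $n(n+1)$ functions of one variable. He left open whether non-diagonalizable examples exist, and which systems become Darboux integrable after a reciprocal transformation.

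Diagonalizability has recently been derived from a different hypothesis, the existence of $n$ mutual hydrodynamic symmetries [BKM]; see also [AL].

### 1.3. New results

Fix integers $r_1,\dots,r_n\ge0$ with sum $N$. Choose curves $\gamma_i(u^i)$ in $\mathbb R^N$ such that the $N\times N$ matrix
$$\Gamma(u)=\big(\gamma_1,\gamma_1',\dots,\gamma_1^{(r_1-1)},\ \dots,\ \gamma_n,\gamma_n',\dots,\gamma_n^{(r_n-1)}\big)$$
is invertible on a box. An *admissible map* is a map
$$v(u)=v_0+\sum_j\int^{u^j}\varphi_j(s)\gamma_j(s)\,ds,$$
considered together with the scalar functions $\varphi_j$. For $r_i\geq 1$, let $\Gamma_i[v]$ be $\Gamma$ with the column $\gamma_i^{(r_i-1)}$ replaced by $v$. Put
$$h_i[v]=\frac{\det\Gamma_i[v]}{\det\Gamma}\quad(r_i\ge1),\qquad h_i[v]=-\varphi_i(u^i)\quad(r_i=0).$$
A *Wronskian system of type* $(r_1,\dots,r_n)$ is a system
$$\boxed{\,u^i_t=\frac{h_i[b]}{h_i[a]}\,u^i_x\,}\tag{W}$$
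where $a,b$ are admissible maps, $h_i[a]\neq0$, and the speeds are distinct.

**Theorem 1 (classification).** *For a strictly hyperbolic system (1), if one of the following properties holds generically, then all do:*

1. *it is Darboux integrable;*
2. *it is solvable in closed form;*
3. *it is solvable by ODEs;*
4. *in suitable coordinates it is a Wronskian system.*

*Every solution of (W) with all $u^i_x\ne0$ is locally given by*
$$h_i[v-xa-tb]=0,\qquad i=1,\dots,n, \tag{2}$$
*with $v$ admissible.*

A diagonal system has *order* $(r_1,\dots,r_n)$ if, for each $i$, it has an $i$-integral of order $r_i$ independent of $u^i$, and has no such integral of lower order over any open subset. Call the curves *reduced* if, whenever $r_i\ge1$, the curves $\gamma_j$ with $j\ne i$ together span $\mathbb R^N$, even after restriction to arbitrary subintervals.

**Theorem 2 (orders and moduli).** *The order of a Wronskian system equals its type if and only if its curves are reduced. Every Darboux integrable system is generically given by reduced curves. In fixed Riemann invariants, the reduced data $(\gamma_i,a,b)$ are unique up to a common linear transformation of $\mathbb R^N$ and rescalings $\gamma_i\mapsto\chi_i(u^i)\gamma_i$, $\varphi_i\mapsto\varphi_i/\chi_i$.*

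Thus the class depends on $n(N+1)$ functions of one variable. When all $r_i=1$, this is Agafonov's count.

The existence of Riemann invariants comes from a more general statement about a single characteristic family.

**Theorem 3 (obstruction at all orders).** *Suppose a strictly hyperbolic system $u_t=A(x,t,u)u_x+B(x,t,u)$ has an $i$-integral, of any order, whose differential is nowhere in the span of $dx,dt$. Then $\omega^i\wedge d\omega^i=0$ at the underlying points, where $d$ acts in $u$ only.*

Finally, Darboux's and Tsarev's notions of integrability differ exactly by taking limits.

**Theorem 4 (density).** *A strictly hyperbolic system (1) is semi-Hamiltonian near $u_0$ if and only if, on some neighbourhood of $u_0$, it is a $C^\infty$ limit of strictly hyperbolic Darboux integrable systems. The approximating systems can be chosen diagonal in the same Riemann invariants, with rational characteristic speeds.*

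Section 8 answers the two questions of [A] and shows that strict hyperbolicity cannot be dropped. Proposition 6 and Lemma 7 below are versions of results of [A], for which we give short independent proofs.

## 2. Integrals force Riemann invariants

We need Theorem 3 in a slightly larger setting:
$$u_t=A(z,u)u_x+B(z,u). \tag{3}$$
Here $z$ is a finite list of variables containing $x,t$, the derivatives $D_xz$ and $D_tz$ are functions of $(z,u)$, and $[D_x,D_t]=0$. Jet spaces now include $z$.

**Lemma 5.** *Let (3) be strictly hyperbolic. Let $I$ be an $i$-integral whose differential is nowhere in the span of the $dz$. Then $\omega^i\wedge d\omega^i=0$ at the underlying points, where $d$ acts in $u$ only.*

*Proof.* Write $X=X_i$ and $\mu_j=\lambda^j-\lambda^i$. Use the jet coordinates
$$p^j_k=D_x^{k-1}\big(\omega^j(u_1)\big),\qquad k\ge1.$$
Give $p^j_k$ weight $k$ and functions of $(z,u)$ weight $0$. Computing $D_t(\omega^m(u_x))-D_x(\omega^m(u_t))$ gives
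$$D_tp^m_1=D_x(\lambda^mp^m_1)+\sum_{j<l}(\lambda^j-\lambda^l)\,d\omega^m(e_j,e_l)\,p^j_1p^l_1+(\text{weight}\le1). \tag{4}$$
Applying $D_x^{k-1}$, we get
$$Xp^m_k=\mu_mp^m_{k+1}+Q^m_k+(\text{weight}\le k). \tag{5}$$
The polynomial $Q^m_k$ is homogeneous of weight $k+1$ and has no linear terms. In particular it involves only variables of weight $\le k$.

By continuity we may shrink and assume that $I$ has order $r$ with $\partial I/\partial u_r\ne0$. If $r=0$, the coefficients of the $p^j_1$ in $XI=0$ give $e_jI=0$ for $j\ne i$. Then $\omega^i$ is proportional to $d_uI$, and we are done.

Let $r\ge1$. By (5), $\partial I/\partial p^j_r=0$ for $j\neq i$, so $\partial I/\partial p^i_r\ne0$. Let $\xi$ be the vector field on $J^r$ obtained from $X$ by setting all $p^j_{r+1}=0$. For $j\ne i$ define
$$\eta^j_r=\partial/\partial p^j_r,\qquad \eta^j_{a-1}=\mu_j^{-1}[\eta^j_a,\xi]\quad(1\le a\le r).$$
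All these fields annihilate $I$ and are polynomial in $p$. The field $\xi$ raises weight by at most $1$, and $\eta^j_a$ lowers it by at least $a$.

Fix distinct $j,l\ne i$. The bracket $[\eta^j_r,\eta^l_0]$ lowers weight by at least $r$, so it equals $\sum_mc_m(z,u)\,\partial/\partial p^m_r$. Since it annihilates $I$,
$$[\eta^j_r,\eta^l_0]\,p^i_r=0. \tag{6}$$
Now replace $\xi$ and each $\eta_a$ by their homogeneous parts of weights $1$ and $-a$. This preserves the recursion and (6).

For $a\ge1$ we have $\eta^j_a=\partial/\partial p^j_a$ at $p=0$. By homogeneity it suffices to check that $\eta^j_ap^m_a=\delta^m_j$. This follows from (5) by descending induction, because $\eta^j_a$ kills all variables of weight less than $a$.

Let $a,b\ge1$ and $a+b=r+1$. The function $\eta^j_a\eta^l_b\xi p^i_r=\eta^j_a\eta^l_bQ^i_r$ has weight $0$, so it can be evaluated at $p=0$. Since $Q^i_r$ has no linear terms, the result is the coefficient of $p^j_ap^l_b$ in $Q^i_r$. Every monomial of $D_x^r(\lambda^ip^i_1)$ contains some $p^i_k$. Hence (4) gives
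$$\eta^j_a\eta^l_b\xi\,p^i_r=\kappa\binom{r-1}{a-1},\qquad \kappa=(\lambda^j-\lambda^l)\,d\omega^i(e_j,e_l).$$
On the other hand, the recursion gives
$$\eta^j_a\eta^l_b\xi=\xi\eta^j_a\eta^l_b+\mu_j\eta^j_{a-1}\eta^l_b+\mu_l\eta^j_a\eta^l_{b-1}.$$
The first term on the right kills $p^i_r$, by weight. With $q_a=\eta^j_a\eta^l_{r-a}p^i_r$ we obtain
$$\kappa\binom{r-1}{a-1}=\mu_jq_{a-1}+\mu_lq_a,\qquad 1\le a\le r.$$
Clearly $q_0=0$, and $q_r=0$ by (6). Multiply by $(-\mu_l/\mu_j)^{a-1}$ and sum over $a$. The right side telescopes, leaving
$$\kappa\,(1-\mu_l/\mu_j)^{r-1}=0 .$$
Since $\mu_j\ne\mu_l$, we get $\kappa=0$. Thus $d\omega^i$ vanishes on $\ker\omega^i$. ∎

Taking $z=(x,t)$ proves Theorem 3. If the differential of an $i$-integral lies in the span of $dx,dt$, it is a multiple of $dx+\lambda^idt$. So the theorem applies locally to one of any two independent $i$-integrals. Therefore **every Darboux integrable system (1) is diagonalizable.**

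**Proposition 6.** *Every Darboux integrable system (1) is semi-Hamiltonian.*

*Proof.* Use Riemann invariants, fix $i$, and work where $u^i_x\neq0$. Put $s=u^i$, $g=1/u^i_x$, $D_s=gD_x$ and $X=X_i$. Then $D_s$ and $X$ are the commuting total derivatives for the independent variables $(s,t)$. We have $D_sx=g$, $Xx=-\lambda^i$, and
$$Xg=-\partial_i\lambda^i-\sum_{j\ne i}\partial_j\lambda^i\,D_su^j,\qquad Xu^j=\frac{\lambda^j-\lambda^i}{g}\,D_su^j\quad(j\ne i).$$
This is a strictly hyperbolic system (3) for the unknowns $g$ and $u^j$ ($j\ne i$), with $z=(s,t,x)$. The eigenform for the eigenvalue $0$ is
$$\frac{dg}{g}+\sum_{j\ne i}a_{ij}\,du^j. \tag{7}$$

There is an integral $I$ of $X$ independent of $s$. If $I$ depends only on $z$, then $I_x\ne0$, and $D_sI=I_s+gI_x$ is an integral that depends on $g$. So Lemma 5 applies, and (7) is integrable at fixed $s$. This means $\partial_ka_{ij}=\partial_ja_{ik}$. ∎

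## 3. Reduction to a linear system

Let the system be semi-Hamiltonian. Choose $H_i\ne0$ with $\partial_j\log|H_i|=a_{ij}$ for $j\ne i$. Put $K_i=\lambda^iH_i$ and $\beta_{ij}=a_{ij}H_i/H_j$. Both $H$ and $K$ solve
$$\partial_jh_i=\beta_{ij}h_j\qquad(i\ne j). \tag{8}$$
Conversely, take two solutions $H,K$ of any system (8), with $H_i\neq0$ and distinct ratios $\lambda^i=K_i/H_i$. Then $a_{ij}=\partial_j\log|H_i|$, so these ratios define a semi-Hamiltonian system.

Cross-differentiate (8) for $H$ and for $K$. Since $H_jK_k-H_kK_j\ne0$, we get
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct}). \tag{9}$$

We use two classical facts.

* **Darboux** [D2]. Under (9), system (8) has a unique local solution with each $h_i$ prescribed on the $i$-th coordinate line through a given point. In particular, any finitely many of the values $\partial_i^kh_i$ at a point can be prescribed.
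* **Tsarev** [T]. Let $W$ solve (8). The equations
$$W_i(u)=xH_i(u)+tK_i(u) \tag{10}$$
define a solution of (1) wherever all $\Delta_i=\partial_i(W_i-xH_i-tK_i)$ are nonzero, and then $u^i_x=H_i/\Delta_i$. Every solution with all $u^i_x\ne0$ arises locally in this way.

For $j\neq i$, differentiating (8) gives
$$\partial_j\partial_i^kh_i=R_{ikj}(h), \tag{11}$$
where $R_{ikj}$ is a linear form in $h_j$ and the $\partial_i^mh_i$ with $m<k$. Its coefficients depend on $u$.

A *linear $i$-integral* is a nonzero operator $L=\sum_kc_k(u)\partial_i^k$ such that $\partial_j(Lh_i)=0$ for all $j\ne i$ and all local solutions $h$ of (8). By (11), it suffices to check this on a family of solutions for which the $\partial_m^kh_m$ take arbitrary values at each point. Also by (11), the leading coefficient of $L$ depends only on $u^i$. After shrinking we may therefore take $L$ monic.

**Adapted jet coordinates.** Work where all $u^i_x\ne0$. Put $w_{i0}=xH_i+tK_i$, and define $w_{i,k+1}$ recursively by
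$$Dw_{ik}=w_{i,k+1}\,Du^i+\sum_{j\ne i}R_{ikj}(w)\,Du^j \tag{12}$$
with $D=D_x$. In $R_{ikj}(w)$, each $\partial_m^lh_m$ is replaced by $w_{ml}$. Then
$$w_{i1}=\frac{H_i}{u^i_x}+x\,\partial_iH_i+t\,\partial_iK_i,\qquad w_{ik}=-\frac{H_i\,u^i_k}{(u^i_x)^{k+1}}+(\text{order}<k)\quad(k\ge2).$$
So $x,t,u$ and the $w_{ik}$ with $1\le k\le r$ are coordinates on this part of $J^r$.

On the solution (10), the chain rule gives $w_{ik}=\partial_i^kW_i$. By Darboux's theorem, every such jet therefore belongs to a solution (10). It follows that (12) also holds for $D=D_t$.

**Lemma 7.** *A linear $i$-integral of order $r$ gives an $i$-integral of order $r$ independent of $u^i$. Conversely, such an integral gives, after shrinking, a linear $i$-integral of order at most $r$.*

*Proof.* Given $L$, the function $\sum_kc_kw_{ik}$ equals $LW_i$ on the solution (10). There it is a function of $u^i$, so it is an $i$-integral.

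Conversely, let $I$ be an $i$-integral of order $r$ independent of $u^i$. For $j\ne i$ put $\nu_j=X_iu^j=(\lambda^j-\lambda^i)u^j_x\neq0$. Take $k=r,\dots,1$ in turn. By (12), the coefficient of $w_{j,k+1}$ in $X_iI$ is $\nu_j\,\partial I/\partial w_{jk}$, so $I$ does not depend on $w_{jk}$.

Replacing the coordinate $x$ by $w_{i0}$, we may write $I=\Phi(t,u,w_{i0},\dots,w_{ir})$. Then
$$0=\Phi_t+\sum_{j\ne i}\nu_j\Big(\partial_j\Phi+\sum_kR_{ikj}(w)\frac{\partial\Phi}{\partial w_{ik}}\Big).$$
The $\nu_j$ can be varied independently through the $w_{j1}$. So $\Phi_t=0$, and each bracket vanishes.

The $j$-th bracket is affine in $w_{j0}=H_j\big(w_{i0}/H_i+(\lambda^j-\lambda^i)t\big)$, and it contains $t$ only through $w_{j0}$. It therefore vanishes for all values of $w_{j0}$. Thus
$$\partial_j\big[\Phi(u,h_i,\dots,\partial_i^rh_i)\big]=0\qquad(j\ne i)$$
for every solution $h$ of (8) whose jet lies in the domain of $\Phi$.

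Some $\partial\Phi/\partial w_{ik}$ is nonzero somewhere, since otherwise $I$ would be a function of $u^i$. Choose a solution $h^0$ through such a point. Substitute $h^0+\epsilon h$ and differentiate at $\epsilon=0$. This gives a linear $i$-integral. ∎

## 4. Wronskian systems are explicitly solvable

Expand an admissible map in the columns of $\Gamma$:
$$v=\sum_j\sum_{k<r_j}c_{jk}\gamma_j^{(k)},\qquad\text{and put}\quad c_{j,-1}=-\varphi_j .$$
By Cramer's rule, $h_j:=h_j[v]=c_{j,r_j-1}$, and this also holds when $r_j=0$. Write $\gamma_i^{(r_i)}=\sum_{j,k}\rho^i_{jk}\gamma_j^{(k)}$. The equation $\partial_iv=\varphi_i\gamma_i$ becomes
$$\partial_ic_{jk}+\delta_{ij}\,c_{i,k-1}+\rho^i_{jk}\,h_i=0,\qquad 0\le k<r_j. \tag{13}$$

For $i\ne j$ and $k=r_j-1$, this says $\partial_ih_j=-\rho^i_{j,r_j-1}h_i$. If $r_j=0$, then $\partial_ih_j=0$. So all the $h[v]$ solve the same system (8). In particular (W) is semi-Hamiltonian, with $H=h[a]$ and $K=h[b]$.

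For $i=j$, equation (13) gives recursively
$$c_{i,r_i-1-k}=\big((-\partial_i)^k+\text{lower order}\big)h_i,\qquad 0\le k\le r_i, \tag{14}$$
with operators that do not depend on $v$. In particular $\varphi_i=L_ih_i$, where $L_i$ has order $r_i$ and leading coefficient $\pm1$.

At any point, the value of $v$ and the jets of the $\varphi_i$ are arbitrary. By (14), so are the $\partial_i^kh_i$. Hence $L_i$ is a linear $i$-integral, and Lemma 7 shows that **(W) is Darboux integrable.**

Now let $h$ be any local solution of (8). Put $\varphi_i=L_ih_i$. Choose $v_0$ so that $h[v]$ and $h$ have the same derivatives $\partial_i^kh_i$, $k<r_i$, at one point. By ODE uniqueness their $i$-th components agree on the $i$-th coordinate line. Darboux's theorem gives $h=h[v]$. Thus (10) becomes formula (2).

It remains to remove the quadratures. After shrinking, there is a $d=d_j\ge0$ such that $\gamma_j,\dots,\gamma_j^{(d-1)}$ are independent and $\gamma_j^{(d)}=\sum_{k<d}\rho_k\gamma_j^{(k)}$. Their span $E_j$ is constant. As in (13), the curves $v_j(s)\in E_j$ with $v_j'=\varphi_j\gamma_j$ are given by
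$$v_j=\sum_{k<d}c_k\gamma_j^{(k)},\qquad c_{d-1}=f_j,\qquad c_{k-1}=-c_k'-\rho_kf_j,\qquad\varphi_j=-c_{-1},$$
with $f_j$ arbitrary. Since $\sum_jE_j=\mathbb R^N$, every admissible map has the form $\sum_jv_j(u^j)$. So (2) has the form (CF), with $s=u$.

This solution is general. For fixed $u$, the values $w_{ik}=\partial_i^kh_i[v]$, $0\le k\le r$, depend linearly and surjectively on the jets of the $f_j$. Equations (2) are the conditions $w_{i0}=xH_i+tK_i$. So the parameters map submersively to the coordinates $x,t,u,w_{ik}$ ($k\ge1$) of $J^r$. Hence **(W) is generically solvable in closed form.**

## 5. Every Darboux integrable system is Wronskian

We construct a flat connection that separates the variables, in the spirit of the superposition formulas of [AFV].

By Sections 2 and 3, after shrinking to a box, system (8) has a monic linear $i$-integral $L_i$ for each $i$. We choose its order $r_i$ minimal over all open subsets. By Lemma 7, the order of the system is then $(r_1,\dots,r_n)$.

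For a local solution $h$ of (8), put
$$\varphi_i(u^i)=L_ih_i,\qquad Z=(\partial_i^kh_i)_{1\le i\le n,\ 0\le k<r_i}\in\mathbb R^N .$$
Equation (11) and the definition of $\varphi_j$ give
$$\partial_jZ=P_j(u)Z+\varphi_j\,g_j(u), \tag{15}$$
where the matrices $P_j$ and the vectors $g_j$ do not depend on $h$. (When $r_j=0$, substitute $h_j=\varphi_j$ in (11).) Cross-differentiation for $j\neq k$ yields
$$\big(\partial_kP_j-\partial_jP_k+[P_j,P_k]\big)Z+\varphi_j(\partial_kg_j-P_kg_j)-\varphi_k(\partial_jg_k-P_jg_k)=0 .$$
The values of $Z,\varphi_j,\varphi_k$ at a point are arbitrary, so all three coefficients vanish.

The vanishing of the first gives an invertible matrix $Y(u)$ with $\partial_jY=P_jY$. The vanishing of the others shows that
$$\gamma_j:=Y^{-1}g_j$$
depends only on $u^j$. By (15), the map $v=Y^{-1}Z$ satisfies $\partial_jv=\varphi_j\gamma_j$, so it is admissible.

We now recover $h$ from $v$. Let $\mathbf e_{jk}$ be the standard basis of $\mathbb R^N$, indexed like $Z$. If $r_j\ge1$, then $g_j=\mathbf e_{j,r_j-1}$. For $k\ge1$, the derivative $\partial_j^kh_j$ does not occur in any $R_{imj}$. Therefore
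$$P_j\mathbf e_{jk}\in\mathbf e_{j,k-1}+\mathbb R\,\mathbf e_{j,r_j-1}\qquad(1\le k<r_j).$$
Since $Y\gamma_j^{(m)}=(\partial_j-P_j)^mg_j$, induction gives, for $m<r_j$,
$$Y\gamma_j^{(m)}\in(-1)^m\mathbf e_{j,r_j-1-m}+\operatorname{span}\{\mathbf e_{jk}:k>r_j-1-m\}.$$
So $\Gamma$ is invertible. Reading the $\mathbf e_{i0}$-component of $Z=Yv$ gives
$$h_i=(-1)^{r_i-1}h_i[v].$$
This also holds when $r_i=0$.

Let $a,b$ be the admissible maps obtained from $h=H$ and $h=K$. Then $\lambda^i=K_i/H_i=h_i[b]/h_i[a]$. Hence **(DI) implies (W) generically.**

### Proof of Theorem 2

Consider a Wronskian system. Suppose it has a linear $i$-integral of order less than $r_i$ on a smaller box. By (14), this integral has the form $\langle c(u),v(u)\rangle$ for a covector field $c\not\equiv0$. For $j\ne i$ and all admissible $v$,
$$\langle\partial_jc,v\rangle+\varphi_j\langle c,\gamma_j\rangle=0 .$$
Thus $c=c(u^i)$ and $\langle c,\gamma_j\rangle=0$. Fixing $u^i$ shows that the curves are not reduced.

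Conversely, suppose a constant covector $c\ne0$ annihilates all $\gamma_j$, $j\ne i$, on a smaller box. Then $\langle c,v\rangle=\sum_kc_{ik}\langle c,\gamma_i^{(k)}\rangle$ depends only on $u^i$. By (14), it defines a linear $i$-integral of order less than $r_i$.

With Lemma 7, this proves the first assertion. The second follows because the construction above used minimal orders.

For uniqueness, take two reduced presentations of one system. They have the same type. The system determines $H_i$ up to a factor depending on $u^i$. Rescaling $\gamma_i$ by $\chi_i$ divides $h_i[v]$ by $\chi_i$ and leaves the other $h_j[v]$ unchanged. So we may assume that both presentations have the same $H$, $K$ and $\beta$.

Their operators $L_i$ then coincide, because a nonzero difference would be a linear integral of lower order. Each solution of (8) is therefore represented by admissible maps $v$ and $\tilde v$ with the same $\varphi_i$. By (14), $\tilde v=C(u)v$ for an invertible matrix $C$ independent of the solution. Differentiating gives
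$$\varphi_j\tilde\gamma_j=(\partial_jC)v+\varphi_jC\gamma_j .$$
Hence $C$ is constant, $\tilde\gamma_j=C\gamma_j$, $\tilde a=Ca$ and $\tilde b=Cb$. ∎

## 6. Solvability by ODEs implies Darboux integrability

This is the last implication of Theorem 1. For a single second-order equation, the link between explicit general solutions and Darboux's method is classical [G].

Assume (ODE), with $y\in\mathbb R^d$, and write $f_{ik}=f_i^{(k)}(s_i)$. On the parameter space,
$$D_x=P\cdot\partial_y+\sum_{i,k}\sigma_if_{i,k+1}\frac{\partial}{\partial f_{ik}},\qquad D_t=Q\cdot\partial_y+\sum_{i,k}\tau_if_{i,k+1}\frac{\partial}{\partial f_{ik}}. \tag{16}$$
Here $\sigma_i=D_xs_i$, $\tau_i=D_ts_i$, $P$ and $Q$ depend only on $y$ and the $f_{j0}$. We start in any open subset of the parameter space. We shrink finitely many times, so that the ranks used below are constant and the coefficients used vanish either identically or nowhere.

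Put $m=d-n-2\ge0$ and $r=2m+2$. Let $k_i\le r-1$ be the largest $k$ such that the $r$-jet of $u$ depends on $f_{ik}$, with $k_i=-1$ if there is none. Let $E$ be the space with coordinates $y$ and $f_{ik}$, $k\le k_i$. The map $\pi:E\to J^r$ is a submersion, so
$$\dim J^r\le\dim E=d+\sum_i(k_i+1)\le d+nr=\dim J^r+m .$$
It follows that $k_i\ge r-1-m=m+1$. In particular $\sigma_i\neq0$, since otherwise $D_x$ would never produce $f_{i1}$.

**Step 1: each $s_i$ is characteristic.** By (16) and the maximality of $k_i$, none of $u,\dots,u_{r-1}$ depends on $f_{ik_i}$. So $\zeta_i=\partial u_r/\partial f_{ik_i}\ne0$. The vector $D_tu_r-AD_xu_r$ is a function on $J^r$. Differentiating it with respect to $f_{i,k_i+1}$ gives $\tau_i\zeta_i=\sigma_iA\zeta_i$. Thus $\tau_i/\sigma_i$ is an eigenvalue of $A$, with eigenvector $\zeta_i$.

**Step 2: every eigenvalue occurs.** Suppose $\lambda^l\ne\tau_i/\sigma_i$ for all $i$. Let $\mathcal L$ be the Lie derivative along $X_l$. Let $\Omega$ be the span of the pulled-back differentials of the coordinates of $J^r$, and put
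$$\Omega_q=\{\theta:\ \mathcal L^k\theta\in\Omega\ \text{ for }0\le k\le q\}.$$
By (5), $\mathcal L\Omega\subset\Omega+\operatorname{span}\{dp^j_{r+1}:j\ne l\}$. On $\Omega_q$, the map $\theta\mapsto\mathcal L^{q+1}\theta\bmod\Omega$ is linear over functions and has rank at most $n-1$. Hence
$$\operatorname{rank}\Omega_q\ge\dim J^r-(n-1)q .$$

Now suppose $k\ge0$ is the largest index such that $df_{ik}$ occurs in $\theta$. By (16), $df_{i,k+1}$ occurs in $\mathcal L\theta$, because $\tau_i-\lambda^l\sigma_i\neq0$. So forms in $\Omega_q$ involve only $dy$ and the $df_{ik}$ with $k\le k_i-q$. For $q=m+1$ this gives
$$\operatorname{rank}\Omega_q\le\dim E-nq\le\dim J^r+m-nq .$$
The two bounds imply $q\le m$, a contradiction. After renumbering, $\tau_i=\lambda^i\sigma_i$. Consequently $X_if_{ik}=0$ for all $k$.

**Step 3: descent to $J^r$.** Fix $i$. Let $\mathfrak g$ be the Lie algebra of vector fields on $J^r$ generated by the field $\xi$ of Section 2 and the $\partial/\partial p^j_r$, $j\ne i$. Its common first integrals are $i$-integrals.

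Each generator is $\pi$-related to a field on $E$ that annihilates $f_{i0},\dots,f_{ik_i}$:

* For $\partial/\partial p^j_r$, Step 1 shows that a multiple of $\partial/\partial f_{jk_j}$ works.
* For $\xi$, set all $f_{j,k_j+1}=0$ in $X_i$. The resulting field agrees with $\xi$ on all coordinates of $J^r$ except possibly the $p^j_r$, $j\ne i$. Correct it by a combination of the preceding lifts.

The same property then holds for all of $\mathfrak g$. So the pointwise rank of $\mathfrak g$ is at most
$$\dim E-(k_i+1)\le\dim J^r-2 .$$
Where this rank is locally constant, Frobenius' theorem gives two independent $i$-integrals.

We have now shown, generically, (DI) ⇒ (W) ⇒ (CF) ⇒ (ODE) ⇒ (DI). This proves Theorem 1. ∎

## 7. Proof of Theorem 4

Put $\alpha_i=\sum_{j\ne i}\frac{e_j\lambda^i}{\lambda^j-\lambda^i}\,\omega^j$. A strictly hyperbolic system is semi-Hamiltonian exactly when
$$\omega^i\wedge d\omega^i=0,\qquad\omega^i\wedge d\alpha_i=0\qquad\text{for all }i.$$
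These conditions pass to strictly hyperbolic $C^2$ limits. So Proposition 6 proves the "if" part.

For the converse we use the dressing equations of Zakharov and Manakov [ZM]. We show that they locally produce every smooth solution of (9), and then approximate the kernel by polynomials. Related density results for Moutard and Ribaucour transformations are due to Ganzha [Ga].

Take $u_0=0$ and $H,K,\beta$ as in Section 3. Choose $M\ge1$ with $|\beta_{ij}|\le M$ near $0$. Choose a small cube $[-\varepsilon,\varepsilon]^n$ with $\theta:=2Mn\varepsilon\le1/5$. Write $\|\cdot\|_k$ for the maximum of all derivatives of order $\le k$ of all components.

**Step 1: dressing.** Let $F_{ij}(s,\sigma)$ be smooth kernels on $[-\varepsilon,\varepsilon]^2$, with $F_{ii}=0$ and $\|F\|_0\le2M$. For $u$ in the cube, define
$$(T_u\psi)_i(s)=\sum_k\int_0^{u^k}F_{ik}(s,\sigma)\psi_k(\sigma)\,d\sigma .$$
This operator has norm at most $\theta$ on continuous vector functions. For a smooth vector function $g(s)$, put
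$$\psi(\cdot\,;u)=(1-T_u)^{-1}g,\qquad S_{\cdot j}(\cdot\,;u)=(1-T_u)^{-1}F_{\cdot j}(\cdot,u^j),$$
$$h_i(u)=\psi_i(u^i;u),\qquad\beta^F_{ij}(u)=S_{ij}(u^i;u).$$
Differentiating $\psi=g+T_u\psi$ at fixed $s$ gives
$$\partial_j\psi_i(s;u)=S_{ij}(s;u)\,h_j(u). \tag{17}$$
Hence $h$ solves (8) with coefficients $\beta^F$. The same computation with $g=F_{\cdot j}(\cdot,u^j)$ shows that $\beta^F$ satisfies (9). Since $F_{ii}=0$, we have $h_i=g_i$ on the $i$-th axis.

**Step 2: choice of the kernel.** For $i\neq j$, the Neumann series reads
$$\beta^F_{ij}=F_{ij}(u^i,u^j)+\sum_{m\ge1}\ \sum_{k_1,\dots,k_m}\int_0^{u^{k_1}}\!\!\cdots\int_0^{u^{k_m}}F_{ik_1}(u^i,\sigma_1)\cdots F_{k_mj}(\sigma_m,u^j)\,d\sigma_m\cdots d\sigma_1. \tag{18}$$
Let $\mathcal N(F)_{ij}$ be the restriction of the sum over $m\geq 1$ to the $(u^i,u^j)$ coordinate plane. Let $B_{ij}$ be the restriction of $\beta_{ij}$ to that plane.

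On the ball $\|F\|_0\le2M$ of continuous kernels, $\|\mathcal N(F)\|_0\le2M\sum_{m\ge1}\theta^m\le M/2$. The Lipschitz constant of $\mathcal N$ there is at most $\sum_{m\ge1}(m+1)\theta^m\le9/16$. So the iteration $F\mapsto B-\mathcal N(F)$, started at $0$, converges uniformly to a fixed point $F$ with $\|F\|_0\le3M/2$.

To see that $F$ is smooth, differentiate an $m$-fold integral in (18) $k\ge1$ times. This gives $O(m^k)$ terms. In each, at most $k$ integrations are removed and at most $k$ factors are differentiated. At most one term contains a derivative of $F$ of order $k$, and that term keeps all its integrations. Summing over $m$ and the indices gives, for smooth $F$ in the ball,
$$\|\mathcal N(F)\|_k\le\tfrac14\|F\|_k+C_k\,(1+\|F\|_{k-1})^k .$$
By induction on $k$, the iterates are bounded in every $C^k$. So the fixed point is smooth.

The same termwise bounds give summable majorants for the derivatives of the series defining $h$. Hence $h$ depends continuously on $(F,g)$ in the $C^\infty$ topology, as long as $\|F\|_0\le 2M$.

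**Step 3: identification.** The difference $\delta_{ij}=\beta^F_{ij}-\beta_{ij}$ vanishes on the $(u^i,u^j)$ plane, and $|\beta^F_{ij}|\le5M/2$. Integrating (9) from that plane gives
$$\|\delta\|_0\le\tfrac72Mn\varepsilon\,\|\delta\|_0\le\tfrac7{20}\|\delta\|_0 .$$
So $\beta^F=\beta$. Choose $g_i$ to be the restriction of $H_i$ to the $i$-th axis. The same estimate applied to (8) gives $h=H$. We obtain $K$ in the same way.

**Step 4: approximation.** Approximate $F$ and these two functions $g$ by polynomials in the $C^\infty$ topology, keeping $F_{ii}=0$. The resulting solutions $H^\nu,K^\nu$ converge to $H,K$. For large $\nu$, the speeds $K^\nu_i/H^\nu_i$ therefore define strictly hyperbolic semi-Hamiltonian systems that converge to the given one.

Fix one such polynomial kernel, of degree less than $d$ in $s$. For any smooth $g$, the difference $\psi_i-g_i$ is a polynomial in $s$ of degree less than $d$. When $g$ is polynomial, the coefficients of these differences are the unique solution of a finite linear system with polynomial dependence on $u$. So $H^\nu$ and $K^\nu$ are rational.

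For arbitrary smooth $g$, put $y_{ik}=\partial_s^k\psi_i(s;u)|_{s=u^i}$. By (17),
$$y_{i0}=h_i,\qquad y_{i,k+1}=\partial_iy_{ik}-(\partial_s^kS_{ii})(u^i;u)\,h_i .$$
Thus $y_{ik}$ is a monic operator of order $k$, independent of $g$, applied to $h_i$. Moreover, $y_{id}=g_i^{(d)}(u^i)$ depends only on $u^i$.

At a fixed $u$, the function $\psi(\cdot\,;u)$ is arbitrary, so the values $\partial_i^kh_i(u)$ are arbitrary. Hence $y_{id}$ defines a linear $i$-integral. By Lemma 7, the approximating systems are Darboux integrable. ∎

## 8. Consequences and examples

**Reciprocal transformations.** A reciprocal transformation replaces $dx,dt$ by two independent conservation laws $d\tilde x,d\tilde t$ whose coefficients depend on $u$. It can change the order of the integrals, as observed in [A]. Once all orders are allowed, it does not change the class.

**Corollary 8.** *Generic Darboux integrability is invariant under reciprocal transformations. The systems that become Darboux integrable after such a transformation are therefore, generically, exactly the Wronskian systems.*

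*Proof.* In (ODE), adjoin $\tilde x,\tilde t$ to $y$ and take them as the independent variables. The new variables $\tilde x,\tilde t$ are free parameters, and the old and new jets of $u$ determine each other. So the transformed system satisfies (ODE), and Theorem 1 applies. The inverse transformation is also reciprocal. ∎

**The non-diagonalizable example of [A].** Agafonov asks whether the integrable Hamiltonian system
$$\partial_tu^1=\tfrac12\,\partial_x(u^1u^2+u^1u^3-u^2u^3)\qquad\text{(and cyclically)}$$
has characteristic integrals of higher order. Its speeds are $u^1,u^2,u^3$, and
$$\omega^1=(u^3-u^2)\,du^1+(u^3-u^1)\,du^2+(u^1-u^2)\,du^3,$$
$$\omega^1\wedge d\omega^1=2(u^2-u^3)\,du^1\wedge du^2\wedge du^3 .$$
By Theorem 3 and cyclic symmetry, every $i$-integral in the strictly hyperbolic region depends locally only on $x,t$. The equation $I_t=u^iI_x$ then makes it constant. So there are no nonconstant integrals of any order.

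**Gas dynamics.** Write the one-dimensional Euler equations in terms of pressure $p$, velocity $v$ and entropy $S$. The acoustic eigenforms are $dp\pm Z(p,S)\,dv$, where $Z$ is density times sound speed. They are integrable only if $\partial_SZ=0$. Hence the non-isentropic equations of a polytropic ideal gas have no nonconstant acoustic integrals of any order. Their general solution cannot be obtained in closed form or by ODEs, for any adiabatic exponent greater than $1$.

**Familiar Wronskian systems.** If all $r_i=1$ and $a,b$ are constant, then $\lambda^i$ does not depend on $u^i$, and (W) is the Stäckel form of [F].

Next take any $r_i\ge1$ and $\gamma_i(s)=(1,s,\dots,s^{N-1})$. Let $a$ and $b$ be the last and the second-to-last standard basis vectors. Identify covectors with polynomials of degree less than $N$. Then $h_i$ is proportional to $\prod_j(s-u^j)^{r_j}/(s-u^i)$, so
$$\lambda^i=u^i-\sum_jr_ju^j .$$
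These curves are reduced, so this system has order exactly $(r_1,\dots,r_n)$.

**Strict hyperbolicity is necessary.** Consider
$$u_t=u_x,\qquad v_t=v_x,\qquad w_t=uv_x .$$
The double speed $1$ has the integrals $x+t$, $u$, $v$. The speed $0$ has the integrals $x$ and $w_x-uv_x$. The system is solvable by one quadrature. However, the eigendistribution $\ker(dw-u\,dv)$ of the double speed is not integrable, so the system is not diagonalizable.
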